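\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label={\upshape(\arabic*)},topsep=.7ex,leftmargin=*}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\FF}{\mathbf F}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\title[Weak Campana points on hyperplane arrangements]
{Weak Campana points on Fano and Calabi--Yau hyperplane arrangements}
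\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_1,\ldots,H_r\subset\PP^n_k$ be hyperplanes over a number field,
and let $\Delta=(1-1/m)(H_1+\cdots+H_r)$. We prove strong approximation
for the weak Campana points of $(\PP^n,\Delta)$ whenever
$\deg\Delta\le n+1$. In the Calabi--Yau case $\deg\Delta=n+1$, the
archimedean places are omitted unless $k=\QQ$. Under Vojta's conjecture
the range is optimal. We also treat arbitrary multiplicities when
$\deg\Delta\le n$, and in the whole range when $n=2$.
\end{abstract}

\maketitle

\section{Introduction}

Powerful values of polynomials are an old theme in number theory.
A nonzero integer is \emph{$m$-full} if each of its prime factors
occurs with exponent at least $m$. Answering a question of Erd\H os,
Nitaj \cite{Nitaj} showed that $xy(x+y)$ is $3$-full for infinitely many
coprime pairs $(x,y)$; see also \cite{Cohn}. The $abc$ conjecture
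predicts that $3$ cannot be replaced by $4$. For a product of $r$ linear
forms in general position in $n+1$ variables, the corresponding
threshold is $r(1-1/m)\le n+1$. This is the range in which the
associated orbifold is special, and Campana's conjecture \cite{Campana}
predicts that the $m$-full values are then potentially dense.

There are two notions of integrality on such an orbifold
\cite[\S3.2]{PSTVA}. At a \emph{Campana point} each linear form is
$m$-full. At a \emph{weak Campana point}, the notion used in \cite{AVA},
their product is $m$-full. For Campana points, Nakahara and Streeter
\cite{NS} proved weak approximation with at most $n+1$ hyperplanes, and
with $n+2$ hyperplanes when $m=2$. Wei \cite{WeiProjective} treated all
log Fano orbifold lines, and $n+3$ hyperplanes when $m=2$ and $n\ge2$.
Browning and Yamagishi \cite{BY} counted Campana points for $n+2$
hyperplanes when $n$ is at least of order $m^2$. Weak Campana points
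were counted by Streeter \cite{Streeter} for norm forms of Galois
extensions, and Moerman \cite{Moerman} settled their approximation on
split toric varieties. On projective space, all these results concern
log Fano pairs. Here we prove approximation for weak Campana points in
the entire special range, for every $m$ and $n$, including the
Calabi--Yau case.

Let $k$ be a number field, let $n,r\ge1$, and let $H_1,\ldots,H_r$ be
hyperplanes of $\PP^n$ defined over $k$. No general position is assumed.
For integers $m_i\ge2$, put
\begin{equation}\label{eq:pair}
 \Delta=\sum_{i=1}^r\Bigl(1-\frac1{m_i}\Bigr)H_i,\qquad
 A=\sum_{i=1}^r\frac1{m_i}H_i,\qquad
 \delta=n+1-\deg\Delta.
\end{equation}
Thus $\delta$ is the degree of $-(K_{\PP^n}+\Delta)$. The weak Campana
condition at a finite place $v$ defines the set
$\WW_v(A)\subset\PP^n(k_v)$ of points whose intersection multiplicity
with $A$ is either $0$ or at least $1$. Throughout the paper,
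\[
 \Sigma=\varnothing\ \text{ if }k=\QQ,\qquad
 \Sigma=\{\text{archimedean places of }k\}\ \text{ otherwise}.
\]

\begin{thm}\label{thm:main}
Suppose that $m_1=\cdots=m_r=m$.
\begin{enumerate}
\item If $r(1-1/m)<n+1$, then the weak Campana points of
$(\PP^n,\Delta)$ satisfy strong approximation.
\item If $r(1-1/m)=n+1$, then they satisfy strong approximation
off $\Sigma$.
\end{enumerate}
That is, $\PP^n(k)$ is dense in the restricted product of the spaces
$\PP^n(k_v)$ with respect to the sets $\WW_v(A)$, taken over all places
in \textup{(1)} and over the places outside $\Sigma$ in \textup{(2)}.
\end{thm}

For unequal multiplicities we prove the following.

\begin{thm}\label{thm:unequal}
Let $m_1,\ldots,m_r\ge2$ be arbitrary.
\begin{enumerate}
\item If $\delta\ge1$, then the weak Campana points of $(\PP^n,\Delta)$
satisfy strong approximation.
\item If $n=2$ and $\delta\ge0$, then they satisfy strong approximation
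off $\Sigma$.
\end{enumerate}
\end{thm}

Part (2) includes four lines with multiplicities $(2,3,7,41)$,
$(2,3,11,13)$ or $(2,3,7,42)$.

Every $\WW_v(A)$ is open and nonempty, so there is no local obstruction.
Approximation also rules out thinness \cite[Theorem~1.1]{Moerman}.
We therefore obtain two corollaries.

\begin{cor}\label{cor:dense}
Under the hypotheses of either theorem, the points of $\PP^n(k)$ lying
in $\WW_v(A)$ at every finite place are Zariski dense and do not form a
thin set.
\end{cor}

\begin{cor}\label{cor:forms}
Let $F$ be a product of $r$ primitive linear forms in
$\ZZ[x_0,\ldots,x_n]$, with $r(1-1/m)\le n+1$. The primitive vectors
$x\in\ZZ^{n+1}$ for which $F(x)$ is $m$-full have dense image in
$\PP^n(\RR)\times\prod_p\WW_p(A)$.
\end{cor}

This applies, for example, to the $2$-full values of a product of $2n+2$
forms, and to the primitive solutions of $x_1+\cdots+x_m=0$ with
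$x_1\cdots x_m$ an $m$-full number, $m\ge3$. For hyperplanes in general
position, Vojta's conjecture excludes Zariski density when $\delta<0$
(Remark~\ref{rmk:vojta}). Theorem~\ref{thm:main} thus proves the density
predicted by Campana's conjecture, for weak Campana points, on every
hyperplane arrangement with equal multiplicities, and it does so without
extending the field. We do not prove the corresponding assertion for
Campana points in the componentwise sense.

The first step of the proof is to group the hyperplanes into blocks.
Through a given rational point there is a linear subspace on which the
hyperplanes of each block coincide. Their coefficients in $A$ then add
up, and a block of total coefficient at least one imposes no condition.
In the log Fano case of Theorem~\ref{thm:main}, this leads to a line or
a conic on which approximation is known.

In the Calabi--Yau case with $m\ge4$, it leads to the form
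$xyz(x+y+z)^{m-3}$ on $\PP^2$. There we use the pencil of cubics
\[
 xyz=\kappa(x+y+z)^3.
\]
A suitable multiple of a rational point on such a cubic satisfies the
local conditions at all the bad places. The difficulty is that the
congruences on the multiplier needed at these places may contradict the
congruences that keep the point close to its target. We avoid this by
first moving along a line through a base point, until the only places
left to correct are those where the cubic acquires good reduction after
a finite extension and the point reduces to the origin. At such a place
it is enough to multiply by a power of the residue characteristic.

Section~\ref{sec:prelim} fixes the notation and proves two general
lemmas. Section~\ref{sec:line} deals with the projective line.
Section~\ref{sec:plane} treats four lines in the plane and contains the
main argument. The two theorems are deduced in
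Section~\ref{sec:reduction}.

\section{Weak Campana points and preliminary results}\label{sec:prelim}

For a finite place $v$ of $k$, we denote by $\OO_v$ the ring of integers
of $k_v$, by $\FF_v$ its residue field, and by $\ord_v$ the valuation
with value group $\ZZ$. The letter $T$ always denotes a finite set of
places containing the archimedean ones, and $\OO_T$ is the ring of
$T$-integers.

\subsection{The adelic space}

In Sections~\ref{sec:prelim}--\ref{sec:plane}, $A$ may be any effective
$\QQ$-divisor on a projective space over $k$. Let $v$ be finite and let
$x\in\PP^n(k_v)$. If $G$ is the divisor of a form $g$, we scale $g$ and
the coordinates of $x$ to be primitive over $\OO_v$ and put
$i_v(G,x)=\ord_vg(x)\in\ZZ_{\ge0}\cup\{\infty\}$. By Gauss's lemma this
is additive in $G$, so it extends to effective $\QQ$-divisors. Set
\[
 \WW_v(A)=\{x\in\PP^n(k_v): i_v(A,x)=0\text{ or }i_v(A,x)\ge1\}.
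\]
For $A$ as in \eqref{eq:pair}, this is the local condition of
\cite[Definition~3.3]{PSTVA} on the standard model.

The function $i_v(A,\cdot)$ is locally constant outside $\Supp A$ and
tends to infinity along $\Supp A$. Hence $\WW_v(A)$ is open and contains
the $k_v$-points of $\Supp A$. A rational point belongs to $\WW_v(A)$
for almost all $v$.

\begin{defn}\label{def:sa}
We say that $A$ satisfies \emph{strong approximation} if $\PP^n(k)$
meets every nonempty set of the form
\begin{equation}\label{eq:basic}
 \prod_{v\in T}U_v\times\prod_{v\notin T}\WW_v(A),
\end{equation}
with $U_v\subset\PP^n(k_v)$ open. It satisfies \emph{strong
approximation off $\Sigma$} if this holds whenever $U_v=\PP^n(k_v)$ for
all $v\in\Sigma$.
\end{defn}

One may always enlarge $T$, taking $U_v=\WW_v(A)$ at the added places.
By shrinking $U_v$ at one finite place, one may also make the rational
point avoid a given proper closed subset. For $A=0$ the property is weak
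approximation on $\PP^n$.

\subsection{Domination and restriction}

The statements of this subsection hold for strong approximation and for
strong approximation off $\Sigma$, with the same proofs.

We say that $A'$ \emph{dominates} $A$ if $A'\ge A$ and every component
of $A'$ that is not a component of $A$ has coefficient at least one.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $A'$ dominates $A$, then $\WW_v(A)\subset\WW_v(A')$. In
particular, strong approximation for $A$ implies it for $A'$.
\item Let $f:\PP^d\to\PP^n$ be a $k$-morphism whose image is not
contained in $\Supp A$. For almost all $v$, we have
$i_v(f^*A,y)=i_v(A,f(y))$ for all $y\in\PP^d(k_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $i_v(A,x)\ge1$, then $i_v(A',x)\ge1$. If $i_v(A,x)=0$, then only
components of coefficient at least one contribute to $i_v(A',x)$.

(2) For almost all $v$, the forms defining $f$ are integral and have no
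common zero modulo $v$, so they send primitive vectors to primitive
vectors. If $g$ defines a component of $A$, then both $g$ and $g\circ f$
are primitive for almost all $v$.
\end{proof}

By (2), strong approximation does not depend on the choice of
coordinates. In the next lemma, a rational point of the boundary
supplies local points at all the new places. This device is used for
lines and conics on quadrics in \cite[\S3]{WeiQuadrics}.

\begin{lem}[Restriction]\label{lem:restriction}
Suppose that for every $R\in\PP^n(k)\setminus\Supp A$ there is a
$k$-morphism $f:\PP^d\to\PP^n$ such that $f(\PP^d(k))$ contains $R$ and
meets $\Supp A$, and $f^*A$ satisfies strong approximation. Then $A$
satisfies strong approximation.
\end{lem}

\begin{proof}
Consider a nonempty set \eqref{eq:basic}. By weak approximation there is
a rational point $R\notin\Supp A$ lying in $U_v$ for all $v\in T$. Take
the corresponding $f$, and take $T'\supseteq T$ such that
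Lemma~\ref{lem:basic}(2) holds and $\WW_v(f^*A)\ne\varnothing$ outside
$T'$. The open sets $f^{-1}(U_v)$ for $v\in T$, and $f^{-1}(\WW_v(A))$
for $v\in T'\setminus T$, are nonempty by hypothesis. Hence some
$y\in\PP^d(k)$ lies in all of them, and in $\WW_v(f^*A)$ for
$v\notin T'$. Its image lies in \eqref{eq:basic}.
\end{proof}

\subsection{Multiplication on curves of genus one}

Let $C$ be a smooth projective curve of genus one over $k$, with
Jacobian $J$. Let $P\in C(k)$, and let $H$ be a divisor of degree
$d\ge1$ on $C$. For an integer $a\equiv1\pmod d$, put
\begin{equation}\label{eq:multiple}
 P_a=P+\frac{a-1}{d}\,\xi\in C(k),\qquad \xi=[dP-H]\in J(k).
\end{equation}
Moving a point by the group law in order to produce powerful numbers is
a known idea; see \cite{Nitaj,Cohn,EG}. We need a form of it that
respects congruences and the real topology.

\begin{lem}[Choice of a multiplier]\label{lem:multiplier}
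Let $N$ be a positive multiple of $210d$, and let $V$ be a finite set of
finite places not dividing $N$. For each $v\in V$, suppose given a
finite extension $K_v/k_v$ of ramification index at most $6$ and a point
$B_v\in C(K_v)$ with $dB_v\sim H$. Assume that the elliptic curve
$(C_{K_v},B_v)$ has good reduction and that $P$ lies in its kernel of
reduction.

Then there is $a\equiv1\pmod N$ such that $P_a$ is arbitrarily close to
$B_v$ for all $v\in V$ and, if $k=\QQ$, arbitrarily close to $P$ in
$C(\RR)$.
\end{lem}

\begin{proof}
If $V$ is empty, take $a=1$. Let $v\in V$ have residue characteristic
$p$. With $B_v$ as origin we have $\xi=[d]P$ and $P_a=[a]P$. The kernel
of reduction is a pro-$p$ group, so $P_a$ tends to $B_v$ as $a$ tends to
$0$ in $\ZZ_p$. Since $p\nmid N$, the Chinese remainder theorem gives a
progression $a_0+b\ZZ$, with $a_0\equiv1\pmod N$ and $N\mid b$, all of
whose members satisfy the conditions at $V$.

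Let $k=\QQ$. For $v\in V$ we have $p\ge11$, so the ramification index is
less than $p-1$ and the kernel of reduction is torsion-free
\cite[Theorem~IV.6.1]{Silverman}. Thus either $\xi=0$, and then $P_a=P$
for all $a$, or $\xi$ has infinite order. In the second case, the even
multiples $\frac{a_0-1}{d}\xi$ and $\frac bd\xi$ lie in the identity
component of $J(\RR)$. This component is a circle, in which
$\frac bd\xi$ generates a dense subgroup. So $P_a-P$ is arbitrarily
small for a suitable $a$ in the progression.
\end{proof}

\section{The case $n=1$}\label{sec:line}

At almost all places, distinct geometric points of a divisor on $\PP^1$
have distinct reductions. The weak and the componentwise Campana
conditions then agree. The following result is therefore
\cite[Propositions~3.5 and~3.15]{NS}, once the coefficients have been
lowered to unit fractions.

\begin{prop}[Nakahara--Streeter]\label{prop:NS}
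An effective $\QQ$-divisor on $\PP^1$ whose support has degree at most
two satisfies strong approximation.
\end{prop}

We next consider orbifold lines of Euler characteristic zero. As in the
log Fano case \cite[\S3]{WeiProjective}, we twist a uniformizing cover
so that it has a rational point above a chosen point of the line. Here
the cover has genus one, and Lemma~\ref{lem:multiplier} replaces weak
approximation on it.

\begin{prop}\label{prop:euclidean}
Let $A=\sum_j\frac1{e_j}b_j$, where the $b_j$ are distinct closed points
of $\PP^1$. Suppose that the list of the $e_j$, each repeated
$\deg b_j$ times, is
\[
 (2,2,2,2),\quad(3,3,3),\quad(2,4,4)\quad\text{or}\quad(2,3,6).
\]
Then $A$ satisfies strong approximation off $\Sigma$.
\end{prop}

\begin{proof}
Put $d=\max_je_j$. Choose a coordinate $t$ with $\infty\notin\Supp A$,
and let $g\in k[t]$ be the monic polynomial with divisor of zeros $dA$.
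Its degree is $d$ or $2d$, and it has a simple root. For $\gamma\ne0$,
let $\pi:C_\gamma\to\PP^1$ be the smooth projective model of
\[
 \gamma u^d=g(t).
\]
It is branched exactly over the $b_j$, with indices $e_j$, and has genus
one. Put $H=\pi^*(\infty)$ and $Z=\pi^{-1}(\Supp A)$.

Every geometric point $B$ of $Z$ satisfies $dB\sim H$. Indeed, take a
totally ramified point $B_0$ as origin. Then $H\sim dB_0$, and the deck
transformations are automorphisms of the elliptic curve. The point $B$
is fixed by one of them, say $\zeta$, of prime order $\ell\mid d$. Hence
$[\ell]B=(1+\zeta+\cdots+\zeta^{\ell-1})B=0$.

Consider a nonempty set \eqref{eq:basic}. Enlarge $T$ so that
$g\in\OO_T[t]$, the cover $C_1\to\PP^1$ extends to a finite morphism of
smooth proper curves over $\OO_T$, and the inverse image of the closure
of $\Supp A$ is supported on a finite \'etale $\OO_T$-scheme. For
$v\notin T$ and $t\in k_v$ with $g(t)\ne0$, we have
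\begin{equation}\label{eq:congruence}
 d\,i_v(A,t)=\ord_vg(t)-\deg g\cdot\min(0,\ord_vt)
 \equiv\ord_vg(t)\pmod d.
\end{equation}

For $v\in T$, fix $t_v\in U_v\cap k_v$ with $g(t_v)\ne0$. Suppose that
$v$ is finite, and let $J_v$ be the Jacobian of $C_{g(t_v)}$ over $k_v$.
The group $J_v(k_v)$ is profinite, so it has an open subgroup $J_v'$
such that $\pi$ maps $(t_v,1)+J_v'$ into $U_v$. If $t$ is close to
$t_v$, then $g(t)/g(t_v)=\theta^d$ with $\theta\in k_v$ close to $1$.
The map $u\mapsto\theta u$ identifies $C_{g(t)}$ with $C_{g(t_v)}$ over
$\PP^1_{k_v}$, and sends $(t,1)$ into $(t_v,1)+J_v'$. Let $N$ be $210d$
times the product of the indices $[J_v(k_v):J_v']$.

Now choose $t\in k$, with $g(t)\ne0$, close to $t_v$ for $v\in T$ and
with $\ord_vt<0$ at the places $v\notin T$ dividing $N$. Put
$\gamma=g(t)$ and $P=(t,1)\in C_\gamma(k)$. By \eqref{eq:multiple}, we
have $\pi(P_a)\in U_v$ for all finite $v\in T$ and all
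$a\equiv1\pmod N$.

Let $V$ be the finite set of $v\notin T$ with $i_v(A,t)>0$. No place of
$V$ divides $N$. If $v\notin T\cup V$, then $d\mid\ord_v\gamma$ by
\eqref{eq:congruence}. The same congruence shows that
$i_v(A,\pi(Q))\in\ZZ\cup\{\infty\}$ for every $Q\in C_\gamma(k_v)$, so
$\pi(Q)\in\WW_v(A)$.

If $v\in V$, let $K_v$ be generated over $k_v$ by $\gamma^{1/d}$ and by
the points of $Z\subset C_1$. These points are unramified, so $K_v/k_v$
has ramification index at most $d\le6$. Over $K_v$ the curve $C_\gamma$
is isomorphic to $C_1$ and has good reduction. Since $t$ reduces into
the closure of $\Supp A$, the point $P$ has the same reduction as some
$B_v\in Z(K_v)$. Lemma~\ref{lem:multiplier} gives $a\equiv1\pmod N$ for
which $P_a$ is so close to $B_v$ that $i_v(A,\pi(P_a))\ge1$, for all
$v\in V$. When $k=\QQ$, it also keeps $\pi(P_a)$ in $U_\infty$. Thus
$\pi(P_a)$ is the required point.
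\end{proof}

\begin{cor}\label{cor:line}
Let $A=\sum_j\alpha_jb_j$, where the $\alpha_j$ are positive rational
numbers and the points $b_j\in\PP^1(k)$ need not be distinct. Put
$e_j=\lceil1/\alpha_j\rceil$.
\begin{enumerate}
\item If the list of those $e_j$ that exceed $1$ has length at most two,
or is of the form $(2,2,e)$, then $A$ satisfies strong approximation.
\item If $\sum_j(1-1/e_j)\le2$, then $A$ satisfies strong approximation
off $\Sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
By domination, we may delete the terms with $e_j=1$ and replace the
other $\alpha_j$ by $1/e_j$. At most four terms remain, and if there are
four, then all $e_j$ equal $2$. If there are at most two terms, or if two
of the points coincide, then $A$ dominates a divisor supported on at
most two points, and Proposition~\ref{prop:NS} applies. So assume that
there are three or four distinct points.

For the list $(2,2,e)$, place the points at $0,\infty,1$. Given
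$R\in k\setminus\{0,1\}$, put $f(u)=Ru^2$. Then $f^*A$ dominates $1/e$
times the divisor $Ru^2=1$. Proposition~\ref{prop:NS} and
Lemma~\ref{lem:restriction} give (1), which is also a case of
\cite[Theorem~1.1]{WeiProjective}. The remaining lists are those of
Proposition~\ref{prop:euclidean}, together with $(2,3,e)$ for
$3\le e\le5$. A divisor of the latter type dominates one of type
$(2,3,6)$.
\end{proof}

\section{Four lines in the plane}\label{sec:plane}

Let $G_1,\ldots,G_4$ be lines in $\PP^2$ defined over $k$, possibly with
repetitions. The coefficients $\alpha,\alpha',\beta$ below are positive
rational numbers.

\begin{prop}\label{prop:plane}
If $3\alpha+\alpha'\ge1$, then
\[
 A=\alpha(G_1+G_2+G_3)+\alpha'G_4
\]
satisfies strong approximation off $\Sigma$.
\end{prop}

Suppose that three of the four lines have a common point, which we may
take to be rational. The line joining it to a point $R\notin\bigcup G_j$
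meets $\bigcup G_j$ in at most two points. By Proposition~\ref{prop:NS}
and Lemma~\ref{lem:restriction}, every effective $\QQ$-divisor with
support $\bigcup G_j$ then satisfies strong approximation. In the proofs
of this section we may thus assume that no three of the lines are
concurrent.

\subsection{Conics}

We begin with two cases in which rational curves suffice.

\begin{lem}\label{lem:conic}
Let $A=\alpha(G_1+G_2)+\alpha'G_3+\beta G_4$.
\begin{enumerate}
\item If $2\alpha+\alpha'\ge1$, then $A$ satisfies strong approximation.
\item If $2\alpha+\alpha'\ge1/2$ and $\beta\ge1/2$, then $A$ satisfies
strong approximation off $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a rational point $R\notin\Supp A$, choose coordinates in which
$G_1,G_2,G_3$ are the coordinate lines and $R=[1:1:1]$. The map
$f(u)=[u^2:1:u]$ satisfies
\[
 f^*A=(2\alpha+\alpha')\bigl((0)+(\infty)\bigr)+\beta f^*G_4,
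 \qquad \deg f^*G_4=2.
\]
In case (1), this dominates $\beta f^*G_4$, to which
Proposition~\ref{prop:NS} applies. In case (2), all its coefficients are
at least $1/2$. If its support has degree four, we use domination and
Proposition~\ref{prop:euclidean}. Otherwise the support consists of at
most three rational points, and we use Corollary~\ref{cor:line}. In both
cases Lemma~\ref{lem:restriction} concludes the proof.
\end{proof}

\subsection{The cubic pencil}

From now on, $A$ is the divisor of Proposition~\ref{prop:plane}. Choose
coordinates in which the four lines are given by $x$, $y$, $z$ and
$s=x+y+z$. Consider the pencil
\[
 E_\kappa:\quad xyz=\kappa s^3,
\]
and write $\kappa(P)$ for the value of $xyz/s^3$ at a point $P$. The
substitution $X=-\kappa s/z$, $Y=\kappa x/z$ gives
\begin{equation}\label{eq:weierstrass}
 Y^2+XY+\kappa Y=X^3,
\end{equation}
with discriminant $\kappa^3(1-27\kappa)$. For $\kappa\ne0,1/27$, the
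cubic $E_\kappa$ is thus an elliptic curve with origin
$O=[1:-1:0]\in\Supp A$.

Let $v$ be finite, and let $Q\in E_\kappa(k_v)$ have primitive
coordinates. The equation of $E_\kappa$ gives
\[
 i_v(A,Q)=\alpha\ord_v\kappa+(3\alpha+\alpha')\ord_vs(Q).
\]
Fix an integer $M\ge1/\alpha$. Since $3\alpha+\alpha'\ge1$, we obtain
\begin{equation}\label{eq:good-fibre}
 \ord_v\kappa=0\ \text{ or }\ \ord_v\kappa\ge M
 \quad\Longrightarrow\quad E_\kappa(k_v)\subset\WW_v(A).
\end{equation}

The next lemma allows us to fix the modulus of the multiplier before the
fibre is chosen.

\begin{lem}\label{lem:uniform}
Let $v$ be finite, let $R\in\PP^2(k_v)\setminus\Supp A$ satisfy
$\kappa(R)\ne1/27$, and let $U_v$ be a neighbourhood of $R$. There are a
neighbourhood $U_v'$ of $R$ and an integer $N_v\ge1$ such that, for all
$P\in U_v'$ and all $a\equiv1\pmod{N_v}$, the multiple $[a]P$ on
$E_{\kappa(P)}$ lies in $U_v$.
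\end{lem}

\begin{proof}
After a fixed rescaling of $X$ and $Y$, equation \eqref{eq:weierstrass}
has integral coefficients for all $\kappa$ near $\kappa(R)$. For
$j\ge1$, let $E_\kappa^j\subset E_\kappa(k_v)$ consist of $O$ and the
points with $\ord_vX\le-2j$. These are the usual subgroups of the formal
group. As $\kappa$ varies, they form open neighbourhoods of the zero
section, which shrink to it as $j$ grows.

By continuity of addition at $(R,O)$, there is $j$ such that
$P+E_{\kappa(P)}^j\subset U_v$ for all $P$ near $R$. Since
$E_{\kappa(R)}(k_v)$ is compact, $[N_v]R\in E_{\kappa(R)}^j$ for some
$N_v\ge1$. By continuity again, $[N_v]P\in E_{\kappa(P)}^j$ for all $P$
near $R$. Then $[a]P\in P+E_{\kappa(P)}^j$ whenever
$a\equiv1\pmod{N_v}$.
\end{proof}

For $\mu\in k\setminus\{0,-1\}$, we parametrize the line $z=\mu(x+y)$,
which passes through $O$, by
\begin{equation}\label{eq:line}
 P(\tau)=[\tau:1:\mu(1+\tau)],\qquad
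 \kappa(P(\tau))=\frac{\mu}{(1+\mu)^3}\cdot\frac{\tau}{(1+\tau)^2}.
\end{equation}
On this line $\kappa$ has only two zeros, and its only pole is at $O$.
The following lemma describes the places that come from the pole.

\begin{lem}\label{lem:pole}
Let $v\nmid3$ be a finite place at which $\mu$ and $1+\mu$ are units.
Suppose that $0<\ord_v(1+\tau)<\infty$, and put
$\kappa=\kappa(P(\tau))$. Over $K_v=k_v(\kappa^{1/3})$, the curve
$E_\kappa$ has good reduction and $P(\tau)$ lies in the kernel of
reduction.
\end{lem}

\begin{proof}
Put $e=\ord_v(1+\tau)$. Then $\tau$ is a unit and $\ord_v\kappa=-2e$.
Let $\varepsilon=\kappa^{-1/3}$, which has valuation $2e/3$, and write
$s=\varepsilon s'$. In the coordinates $[x:y:s']$, the curve is
\[
 xy(\varepsilon s'-x-y)=s'^3.
\]
Its reduction $xy(x+y)+s'^3=0$ is smooth. The point $P(\tau)$ has
coordinates $[\tau:1:(1+\mu)(1+\tau)/\varepsilon]$, and the last of these
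has valuation $e/3>0$. So $P(\tau)$ reduces to $[-1:1:0]$, as does $O$.
\end{proof}

\subsection{Choice of the fibre and of the multiple}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Consider a nonempty set \eqref{eq:basic}. By weak approximation, choose
$R\in\PP^2(k)$ in all the $U_v$, with $xyzs(x+y)\ne0$ and
$\kappa(R)\ne1/27$. Then $R=P(\tau_0)$ in the notation of
\eqref{eq:line}, for some $\mu\in k\setminus\{0,-1\}$ and
$\tau_0\in k^\times$. Apply Lemma~\ref{lem:uniform} to $R$ at each
finite $v\in T$, and put $N=210\prod_vN_v$. At the archimedean places,
put $U_v'=U_v$.

Let $T'$ be the finite set of places outside $T$ that divide $N$ or at
which one of $\mu$, $1+\mu$, $\tau_0$ is not a unit. Choose $u\in k$
close to $1$ at the places of $T$ and close to $0$ at the places of
$T'$, and put
\[
 \tau=\tau_0u^M,\qquad P=P(\tau),\qquad \kappa=\kappa(P).
\]
We may arrange that $\kappa\notin\{0,1/27,\infty\}$, that $P\in U_v'$
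for $v\in T$, and that $\ord_v\kappa\ge M$ for $v\in T'$.

Let $v\notin T\cup T'$. If $\ord_vu\ne0$, then \eqref{eq:line} gives
$\ord_v\kappa=M\,|{\ord_vu}|\ge M$. If $\ord_vu=0$, it gives
$\ord_v\kappa=-2\ord_v(1+\tau)\le0$. Let $V$ be the finite set of
$v\notin T\cup T'$ with $\ord_v(1+\tau)>0$. By \eqref{eq:good-fibre},
\begin{equation}\label{eq:outside}
 E_\kappa(k_v)\subset\WW_v(A)\qquad(v\notin T\cup V).
\end{equation}

No place of $V$ divides $N$. By Lemma~\ref{lem:pole}, we may apply
Lemma~\ref{lem:multiplier} to $C=E_\kappa$, with $d=1$ and $H=B_v=O$.
It gives $a\equiv1\pmod N$ such that $Q=[a]P$ is arbitrarily close to
$O$ at the places of $V$, and to $P$ at the real place if $k=\QQ$. Since
$\WW_v(A)$ is a neighbourhood of $O$, we get $Q\in\WW_v(A)$ for
$v\in V$. The same holds for $v\notin T\cup V$ by \eqref{eq:outside}.
Finally, $Q\in U_v$ for finite $v\in T$ by Lemma~\ref{lem:uniform}, and
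$Q\in U_\infty$ if $k=\QQ$. This proves strong approximation
off $\Sigma$.
\end{proof}

\section{Reduction to lines and planes}\label{sec:reduction}

We return to the notation \eqref{eq:pair}. Put $c=r-n-1$, so that
\begin{equation}\label{eq:total}
 \sum_{i=1}^r\frac1{m_i}=c+\delta.
\end{equation}
A \emph{block} is a nonempty subset $I\subset\{1,\ldots,r\}$, and its
\emph{weight} is $\sum_{i\in I}1/m_i$.

\subsection{Linear sections}

Linear sections on which several boundary hyperplanes coincide also
appear in \cite[\S5]{WeiQuadrics}. For weak Campana points they have the
further advantage that the coefficients add up.

\begin{lem}\label{lem:blocks}
Let $d\ge1$, and partition $\{1,\ldots,r\}$ into $q\ge c+d+1$ blocks, of
weights $\alpha_1,\ldots,\alpha_q$. Suppose that $\sum_j\alpha_jG_j$
satisfies strong approximation for all $k$-hyperplanes $G_1,\ldots,G_q$
of $\PP^d$. Then $A$ satisfies strong approximation. The same holds
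off $\Sigma$.
\end{lem}

\begin{proof}
Let $R\notin\Supp A$ be a rational point. Fix coordinates for $R$, and
choose linear forms $L_i$ defining $H_i$ with $L_i(R)=1$. Require that
$L_i=L_{i'}$ whenever $i$ and $i'$ lie in the same block. This amounts
to $r-q\le n-d$ linear equations, all satisfied by $R$. They therefore
hold on some $k$-linear subspace $\Lambda\simeq\PP^d$ through $R$. The
hyperplanes of the $j$-th block cut out a single hyperplane $G_j$ of
$\Lambda$, and $A|_\Lambda=\sum_j\alpha_jG_j$. Now apply
Lemma~\ref{lem:restriction}.
\end{proof}

We need $c+2$ blocks to reach a line, and $c+3$ blocks to reach a plane.
By domination, blocks of weight at least one may be ignored when
checking the hypothesis. If $c\le0$, one or two blocks suffice, and
Corollary~\ref{cor:line}(1) gives strong approximation for arbitrary
multiplicities. We assume from now on that $c\ge1$.

\subsection{Equal multiplicities}

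\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:total}, case (1) is $r>cm$ and case (2) is $r=cm$. We apply
Lemma~\ref{lem:blocks} to the partitions in the following table. The
blocks of size $m$ have weight one and are ignored. The last column
gives the result that applies to the remaining blocks.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|l|c|l}
 \text{case}&\text{blocks of size }m&\text{other sizes}&d&\text{result}\\
 \hline
 r\ge cm+2&c&1,\ r-cm-1&1&\text{Corollary~\ref{cor:line}(1)}\\
 r=cm+1,\ m=2&c-1&1,\ 1,\ 1&1&\text{Corollary~\ref{cor:line}(1)}\\
 r=cm+1,\ m\ge3&c-1&1,\ 1,\ m-2,\ 1&2&\text{Lemma~\ref{lem:conic}(1)}\\
 \hline
 r=cm,\ m=2&c-2&1,\ 1,\ 1,\ 1&1&\text{Corollary~\ref{cor:line}(2)}\\
 r=cm,\ m=3&c-1&1,\ 1,\ 1&1&\text{Corollary~\ref{cor:line}(2)}\\
 r=cm,\ m\ge4&c-1&1,\ 1,\ 1,\ m-3&2&\text{Proposition~\ref{prop:plane}}
\end{array}
\]
In the fourth row, $c=n+1\ge2$. In every row the sizes add up to $r$ and
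there are $c+d+1$ blocks. The first three rows prove (1), and the last
three prove (2).
\end{proof}

\subsection{Unequal multiplicities}

The following lemma is proved by the usual greedy procedure for filling
bins.

\begin{lem}\label{lem:covering}
Let $c\ge0$ be an integer. A finite list of fractions $1/m_i$, with
$m_i\ge2$ and sum at least $c+1$, contains $c$ disjoint sublists of sum
at least one that leave out at least two terms.
\end{lem}

\begin{proof}
The case $c=0$ is clear. If some value $1/m$ occurs at least $m$ times,
we remove $m$ copies of it and use induction on $c$. So assume that
$c\ge1$ and that each $1/m$ occurs at most $m-1$ times.

Place the terms, in decreasing order, into $c$ bins, always choosing a
bin of least sum. Stop as soon as every bin has sum at least one.
Suppose that a term $1/m$ brings the sum of a bin to at least one. Just
before this step, every bin had sum at least $1-1/m$. Hence
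\[
 c\Bigl(1-\frac1m\Bigr)\le\sum_{j=2}^m\frac{j-1}{j}
 \le(m-1)\Bigl(1-\frac1m\Bigr),
\]
so $m\ge c+1$. A bin of sum at least one receives no further term.
Therefore every bin always has sum less than $1+1/(c+1)$, and the terms
not yet placed always have sum greater than $1/(c+1)$. In particular,
the procedure stops before the list is exhausted. Each remaining term is
at most the last one placed, hence at most $1/(c+1)$. So at least two
terms remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}]
(1) By \eqref{eq:total} and Lemma~\ref{lem:covering}, there is a
partition into $c$ blocks of weight at least one and two further blocks.
Apply Lemma~\ref{lem:blocks} and Corollary~\ref{cor:line}(1).

(2) Order the multiplicities so that $m_1\le\cdots\le m_r$. We have
$c=r-3\ge1$ and $\sum_i1/m_i\ge r-3$, so $4\le r\le6$. Since $c+2=r-1$,
we reach a line by forming one block of size two and leaving the other
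indices as singletons.

If $r=5$ or $r=6$, the inequality forces $m_1=m_2=2$. The block
$\{1,2\}$ has weight one, and $\sum_{i\ge3}(1-1/m_i)=\deg\Delta-1\le2$.
Thus Corollary~\ref{cor:line}(2) applies.

Let $r=4$. Suppose that two of the multiplicities form one of the pairs
\[
 (e,e')=(2,2),\ (2,3),\ (2,4),\ (2,6),\ (3,3),\ (4,4).
\]
Then $1-1/e-1/e'$ is zero or a unit fraction, and the other two indices
form a block of at least this weight. So Corollary~\ref{cor:line}(2)
applies again.

Suppose that none of these pairs occurs. If $m_1\ge3$, then
$\sum_i1/m_i\le\frac13+\frac14+\frac25<1$, which is impossible. Thus
$m_1=2$, and each of the other multiplicities is $5$ or at least $7$.
Since $\frac15+\frac27<\frac12$, we must have $m_2=m_3=5$ and
$m_4\le10$. Lemma~\ref{lem:conic}(2) now applies directly to $A$, with
$\alpha=1/5$, $\alpha'=1/m_4$ and $\beta=1/2$.
\end{proof}

\begin{rmk}\label{rmk:vojta}
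Let the $H_i$ be in general position, put $D=\sum_iH_i$, and let $h$ be
the logarithmic height relative to $k$. Vojta's conjecture with
truncated counting functions \cite{Vojta} asserts that, for every $T$
and every $\epsilon>0$,
\[
 \sum_{v\notin T}\min\bigl(1,i_v(D,x)\bigr)\log\#\FF_v
 \ge(c-\epsilon)h(x)-O(1)
\]
for all $x\in\PP^n(k)$ outside a proper closed subset. If
$x\notin D$ lies in $\WW_v(A)$ for all $v\notin T$, the left side is at
most
\[
 \sum_{v\notin T}i_v(A,x)\log\#\FF_v\le(c+\delta)h(x)+O(1).
\]
So the conjecture implies that these points are not Zariski dense when
$\delta<0$; compare \cite{AVA}.
\end{rmk}

\begin{rmk}\label{rmk:remaining}
The special arrangements not covered by the two theorems have unequal
multiplicities, $n\ge3$ and $0\le\delta<1$. (For $n=1$, see
Corollary~\ref{cor:line}.) Lemma~\ref{lem:blocks} still applies to many
of them. For example, let $r=n+2$ and $\delta\ge0$, and suppose that
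three of the multiplicities are equal. Taking these three indices as
singletons and all the others as one block,
Proposition~\ref{prop:plane} gives strong approximation off $\Sigma$.
We do not know whether it holds for all the remaining arrangements.
\end{rmk}

\end{document}
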